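# Short Proofs of the Storage-Rate Bounds for Caching with Multiple Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge caches reduce the traffic needed to serve users who each request several files at once. Sengupta and Tandon proved a lower bound on the storage-rate tradeoff of such networks. They concluded that serving the requests one at a time is optimal within a factor of 11 for centralized delivery and 10 for device-to-device (D2D) delivery. We give short, self-contained proofs of these results from one two-line lemma. Applied to the caches, the lemma yields a slightly stronger lower bound in a single chain of inequalities. Applied to the files, it replaces both factors by 4, with no division into storage regimes and no numerical constants to tune. We also recover their D2D lower bound under the equal-rate assumption made in its original proof, and show that this assumption cannot be dropped.

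## I. Introduction

Much of the load on a wireless network comes from repeated requests for popular content. A cache-aided network exploits this in two phases. In the *cache storage phase*, each user stores a function of the file library before any request is known. In the *file delivery phase*, a multicast transmission supplies what the users still lack. The basic question is how the delivery rate depends on the cache size.

Maddah-Ali and Niesen [2] introduced coded multicasting for one demand per user, and used a cut-set bound to show that it is optimal within a factor of 12. Ji et al. [3] obtained a factor of 18 for $L$ demands per user. Sengupta and Tandon [1], extending [4], derived a stronger lower bound from Han's inequality [1, Theorem 1]. From it they deduced that $L$ repetitions of the scheme in [2] are optimal within a factor of 11 [1, Theorem 2]. Smaller factors have been obtained from more elaborate converses [5]–[8], which we discuss in Section V.

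In D2D-assisted delivery, introduced by Ji, Caire and Molisch [9], the users transmit to each other from their own caches. For this model, [1, Theorems 4 and 5] give a similar lower bound and a factor of 10.

**Main Contributions:**

- We prove the lower bound of [1] for all parameters, in a slightly stronger form. We select the users before fixing their demands, which removes the auxiliary transmissions, the symmetrization and the case distinction of the original proof.
- We prove the constant-factor results of [1] by one argument, with the constant 4. It uses one transmission and one cut, whose size is read off from the rate being approximated.
- We show that the D2D lower bound of [1] holds when all devices obey the same rate limit, and can fail when only their total rate is limited. The D2D constant-factor result needs no such assumption.

**Notation:** We write $[a:b]=\{a,\dots,b\}$, $V_S=(V_i)_{i\in S}$ and $x^+=\max\{x,0\}$. Entropies are measured in files, that is, in bits divided by the file size. Theorem numbers in [1] refer to its arXiv version of June 2016.

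## II. System Model and Preliminary Results

### A. System Model

There are $K$ users and $N$ independent files $F_1,\dots,F_N$, each uniform on $B$-bit strings.

**Definition 1 (Cache Storage).** User $k$ stores a function $Z_k$ of the files, with $H(Z_k)\le M$. Here $M\in[0,N]$ for centralized delivery and $M\in[N/K,N]$ for D2D-assisted delivery.

**Definition 2 (File Delivery).** A demand vector $\mathbf D$ assigns $L\le N$ distinct files to each user. In centralized delivery, the server sends a function $X_{\mathbf D}$ of the files, with $H(X_{\mathbf D})\le R$. In D2D-assisted delivery, $X_{\mathbf D}=(X^1_{\mathbf D},\dots,X^K_{\mathbf D})$, where $X^k_{\mathbf D}$ is a function of $Z_k$ and $\sum_k H(X^k_{\mathbf D})\le R$.

**Definition 3 (File Decoding).** User $k$ estimates its requested files from $(X_{\mathbf D},Z_k)$. The error probability $P_e$ is the largest one over all demand vectors, users and requested files.

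**Definition 4 (Storage-Rate Tradeoff).** A pair $(M,R)$ is achievable if, for every $\epsilon>0$, some scheme has $P_e\le\epsilon$. The infima of the achievable rates in the two models are $R^*_{\mathsf{cen},L}(M)$ and $R^*_{\mathsf{d2d},L}(M)$.

### B. Preliminary Results

*Achievable rates.* Suppose that $KM/N$ is an integer. Repeating the schemes of [2, Theorem 1] and [9, Theorem 1] $L$ times, or sending the library when that is cheaper, achieves

$$
R_{\mathsf{cen},L}(M)=\min\left\{\frac{KL(N-M)}{N+KM},\,N-M\right\},\qquad
R_{\mathsf{d2d},L}(M)=\min\left\{\frac{L(N-M)}{M},\,N\right\}. \tag{1}
$$

At other values of $M$, memory sharing achieves the linear interpolations of these points, which we denote by $\bar R_{\mathsf{cen},L}$ and $\bar R_{\mathsf{d2d},L}$. The proofs in [1] use the formulas (1) at every $M$. We treat both the formulas and the interpolations. None of our proofs uses their achievability.

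*Decodability.* Consider a scheme with $P_e\le\epsilon\le1/2$. Put $\delta=N(\epsilon+h(\epsilon))$, where $h$ is the binary entropy function, so that $\delta\to0$ as $\epsilon\to0$. Let $Y$ consist of the transmissions for some demand vectors. Suppose that each file in a set $A$ is requested, in at least one of them, by a user in a set $S$. Fano's inequality, summed over $A$, gives

$$
H(F_A\mid Y,Z_S)\le\delta. \tag{2}
$$

*Selection.* Our only other tool is a weak form of Han's inequality [10, Theorem 17.6.1], which we prove by the standard chain-rule argument.

**Lemma 1.** *Let $V_1,\dots,V_m,W$ be random variables with finite ranges, and let $s\in[1:m]$. Some set $S\subseteq[1:m]$ of size $s$ satisfies*

$$
H(V_S\mid W)\ge\frac sm\,H(V_{[1:m]}\mid W).
$$

*Proof.* The numbers $h_i=H(V_i\mid V_{[1:i-1]},W)$ sum to $H(V_{[1:m]}\mid W)$. Let $S$ index the $s$ largest. Since conditioning reduces entropy,

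$$
H(V_S\mid W)=\sum_{i\in S}H(V_i\mid V_{S\cap[1:i-1]},W)\ge\sum_{i\in S}h_i\ge\frac sm\sum_{i=1}^m h_i. \qquad\blacksquare
$$

## III. Main Results and Discussion

### A. Centralized Content Delivery

The first result is the lower bound.

**Theorem 1.** *Let $1\le s\le m\le K$ and $\ell\ge1$ be integers. Put $a=\min\{N,sL\ell\}$ and $n=\min\{N,mL\ell\}$. For all $M\in[0,N]$,*

$$
\ell R^*_{\mathsf{cen},L}(M)+sM\ \ge\ a+\frac sm\,(n-a). \tag{3}
$$

The proof is in Appendix A. In $\ell$ transmissions, $s$ users can decode $a$ files and $m$ users can decode $n$ files. The cut-set bound counts only the first $a$ files, and (3) adds a fraction $s/m$ of the others. One choice of $m$ gives [1, Theorem 1].

**Corollary 1.** *For all $s\in[1:K]$ and integers $\ell\ge1$, with $\mu=\min\{\lceil N/(L\ell)\rceil,K\}-s$,*

$$
R^*_{\mathsf{cen},L}(M)\ \ge\ \frac1\ell\left\{N-sM-\frac{\mu\,(N-L\ell s)^+}{s+\mu}-(N-KL\ell)^+\right\}.
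$$

*Proof.* Take $m=s+\mu^+$, so that $n=\min\{N,KL\ell\}=N-(N-KL\ell)^+$. The right side of (3) equals $n-\frac{\mu^+}{s+\mu^+}(n-a)$, and $n-a\le N-a=(N-L\ell s)^+$. We may write $\mu$ for $\mu^+$, because $\mu<0$ forces $(N-L\ell s)^+=0$. $\blacksquare$

The second result approximates the tradeoff. Define

$$
U(M)=\min\left\{N,\ KL,\ \frac{L(N-M)}{M}\right\},
$$

where the last entry is infinite at $M=0$.

**Theorem 2.** *For all $N$, $K$, $L\le N$ and $M\in[0,N]$,*

$$
\max\left\{R_{\mathsf{cen},L}(M),\ \bar R_{\mathsf{cen},L}(M)\right\}\ \le\ U(M)\ \le\ 4R^*_{\mathsf{cen},L}(M).
$$

The proof is in Appendix B and does not use Theorem 1. The result contains the factor 11 of [1, Theorem 2] and the factor 8 for $L=1$ of [1, Theorem 3].

**Remark 1.** Those two factors do not even need Lemma 1. For the $s$ chosen in Appendix B, take $\ell=\lceil N/(sL)\rceil\le 2N/(sL)$ in the plain cut-set bound $\ell R+sM\ge N$. This gives (5) below with an extra factor $1/2$, and hence $U(M)\le 8R^*_{\mathsf{cen},L}(M)$.

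### B. D2D-Assisted Content Delivery

Call a D2D scheme *balanced* if $H(X^k_{\mathbf D})\le R/K$ for all $k$ and $\mathbf D$. The proof of [1, Theorem 4] takes this property for granted. We state that theorem with the assumption made explicit and the denominator cleared.

**Theorem 3.** *Suppose that $(M,R)$ is achievable by balanced D2D schemes. For $s,\ell,\mu$ as in Corollary 1,*

$$
\frac{K-s}{K}\,\ell R\ \ge\ N-sM-\frac{\mu}{s+\mu}\,(N-L\ell s)^+.
$$

The proof is in Appendix C. The next result holds for all D2D schemes, balanced or not.

**Theorem 4.** *For all $N$, $K$, $L\le N$ and $M\in[N/K,N]$,*

$$
R_{\mathsf{d2d},L}(M)\le4R^*_{\mathsf{d2d},L}(M)\qquad\text{and}\qquad \bar R_{\mathsf{d2d},L}(M)\le8R^*_{\mathsf{d2d},L}(M).
$$

The proof is in Appendix D. On either reading of the achievable rate, this contains the factor 10 of [1, Theorem 5].

**Remark 2.** For $L=1$, [1, Theorem 6] bounds $R_{\mathsf{d2d},1}/R^*_{\mathsf{d2d},1}$ by 8 in general, by 6 for $M\le1$, by 3 for $M\le2/3$, and by 1 at $M=N/K$. The first two bounds follow from Theorem 4. If $M\le2/3$, then $N<K$, and (3) with $s=m=N$ and $\ell=1$ gives $R\ge N(1-M)\ge N/3$. The last bound holds for balanced schemes: for $K\ge2$, Theorem 3 with $\ell=1$ and $s=\min\{N,K-1\}$ gives $R\ge s=R_{\mathsf{d2d},1}(N/K)$.

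## IV. Case Studies

### A. Centralized Content Delivery: Intuition Behind the Proof of Theorem 1

Take $N=K=3$ and $L=1$, and assume error-free decoding. Given $F_1$ and $F_2$, some two caches hold at least two thirds of the joint entropy of all three. Call them $Z_1$ and $Z_2$. Now let these two users request $F_1$ and $F_2$, let the third request $F_3$, and let $X$ be the transmission. Then

$$
R+2M\ \ge\ 2+H(X,Z_1,Z_2\mid F_1,F_2)\ \ge\ 2+\tfrac23H(X,Z_1,Z_2,Z_3\mid F_1,F_2)\ \ge\ 2+\tfrac23 .
$$

This is the bound $3R+6M\ge8$ of [1], obtained from a single demand vector.

### B. D2D-Assisted Content Delivery: Why Theorem 3 Needs Balance

Take $N=2$, $K=3$, $L=1$ and $M=2/3$. With $s=2$ and $\ell=1$, Theorem 3 gives $R\ge2$.

Let each device store a different third of both files, and send its third of every file that another device requests. If all requests agree, the total rate is 1. Otherwise one device is alone in its request. It sends at rate $1/3$, and the other two send at rate $2/3$ each. Thus $R^*_{\mathsf{d2d},1}(2/3)\le5/3$, which is also a special case of [11, Corollary 2].

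Hence [1, Theorem 4], and the ratio 1 in [1, Theorem 6], are false if only the total rate is limited.

## V. Comparisons with Related Results

*The lower bound.* The idea of conditioning on the decoded files and comparing $s$ caches with a larger group is due to [1], [4], and is anticipated by the two-user example in [2]. The proof in [1] extends the $\ell$ transmissions to $\lceil N/(Ls)\rceil$ transmissions, which leaves two residual entropies. One is bounded by symmetrizing over $\binom{s+\mu}{s}$ sets of users and applying Han's inequality. The other is bounded in two cases. Appendix A uses one set of users and only the original $\ell$ transmissions, and has no residual term to bound separately. For the same $s$ and $\ell$, it improves the bound on $\ell R$ by $\frac{K-s}{K}(N-KL\ell)^+$.

*The constant factor.* In [1], four separate arguments prove the four constant-factor theorems. The factor 11 alone takes five cases and six tuned constants. Ghasemi and Ramamoorthy [5] obtained the factor 4 for centralized delivery, including multiple demands, through labeled trees and estimates of a saturation number. The constant in Theorem 2 is therefore known, and our contribution is the proof.

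Inequality (5) below is also not new for $L=1$. It appears in Wang, Saeedi Bidokhti and Wigger [7, Theorem 1], and Wang, Lim and Gastpar [6] proved a version for random demands. The gap analyses in [6] and [7] compare piecewise linear curves at their corner points. The step that we have not seen elsewhere is to take the cut size $s=\lceil U/(2L)\rceil$ from the target rate. This one choice respects the limits set by $K$, $N/L$ and $M$ together, so no regimes arise.

For $L=1$ and a better delivery scheme, [7] and Yu, Maddah-Ali and Avestimehr [8] reach the factors 2.315 and 2.00884, which our argument does not match. The paper [8] includes a short derivation of the factor 2 from its converse, but only for $L=1$ and $N\ge K(K+1)/2$. Lu et al. [12] extend that converse to multiple demands and obtain a factor of 6 for a demand-private scheme. For D2D delivery with $L=1$, Yapar et al. [11] obtain a factor of 4 for an improved scheme. They compare with the centralized model, as we do in Appendix D.

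## VI. Conclusion

The lower bound and the order-optimality results of [1] both follow from selecting the largest terms of a chain rule. Selecting caches, with the files fixed, gives the lower bound. Selecting files, with the caches fixed, gives the constant factor for both delivery models.

## Appendix A: Proof of Theorem 1

Fix a scheme of rate $R$ with $P_e\le\epsilon$, and let $A=[1:a]$. By Lemma 1, there is a set $S\subseteq[1:m]$ of $s$ users with

$$
H(Z_S\mid F_A)\ge\frac sm\,H(Z_{[1:m]}\mid F_A).
$$

Over $\ell$ demand vectors, a user can request any prescribed set of at most $L\ell$ files, with unused requests filled arbitrarily. We have $a\le sL\ell$ and $n-a\le(m-s)L\ell$. So we can choose $\ell$ demand vectors in which the users in $S$ request all of $A$, and the users in $[1:m]\setminus S$ request all of $[a+1:n]$. Let $Y$ consist of the $\ell$ transmissions. Then

$$
\begin{aligned}
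\ell R+sM&\ \ge\ H(Y,Z_S)\\
&\overset{(a)}{\ge}\ a+H(Z_S\mid F_A)+H(Y\mid Z_S,F_A)-\delta\\
&\overset{(b)}{\ge}\ a+\frac sm\,H(Y,Z_{[1:m]}\mid F_A)-\delta\\
&\overset{(c)}{\ge}\ a+\frac sm\,(n-a)-2\delta .
\end{aligned}\tag{4}
$$

Step (a) adjoins $F_A$ by (2) and expands by the chain rule. Step (b) uses the choice of $S$ together with $H(Y\mid Z_S,F_A)\ge\frac sm H(Y\mid Z_{[1:m]},F_A)$. Step (c) applies (2) to the $n-a$ files $F_{[a+1:n]}$, which are independent of $F_A$. Letting $\epsilon\to0$ proves (3). $\blacksquare$

## Appendix B: Proof of Theorem 2

**Lower bound on the optimal rate.** We may assume $M<N$, since $U(N)=0$. Put

$$
u=U(M)/L>0,\qquad s=\lceil u/2\rceil .
$$

The definition of $U$ gives $u\le K$, $u\le N/L$ and $M/N\le1/(u+1)$. Since $s\le\max\{1,u\}$, we have $s\le K$ and $sL\le N$.

Fix a scheme of rate $R$ with $P_e\le\epsilon$. We have $H(F_{[1:N]}\mid Z_{[1:s]})\ge N-sM$. By Lemma 1, some set $A$ of $sL$ files therefore satisfies $H(F_A\mid Z_{[1:s]})\ge\frac{sL}{N}(N-sM)$. Let the first $s$ users request these files. By (2), $R\ge I(F_A;X_{\mathbf D}\mid Z_{[1:s]})\ge H(F_A\mid Z_{[1:s]})-\delta$. Letting $\epsilon\to0$ gives

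$$
R^*_{\mathsf{cen},L}(M)\ \ge\ sL\left(1-\frac{sM}{N}\right). \tag{5}
$$

The numbers $s$ and $u+1-s$ are both at least $u/2$. Their sum is $u+1$, so one of them is at least $(u+1)/2$. Hence

$$
R^*_{\mathsf{cen},L}(M)\ \ge\ L\,\frac{s(u+1-s)}{u+1}\ \ge\ \frac{Lu}{4}\ =\ \frac{U(M)}4 .
$$

**Upper bound on the achievable rate.** The inequality $R_{\mathsf{cen},L}\le U$ is immediate from (1). It also gives $\bar R_{\mathsf{cen},L}\le\min\{N,KL\}$. For $M>0$, put $\tau=KM/N$, and let $T\in\{\lfloor\tau\rfloor,\lceil\tau\rceil\}$ be random with mean $\tau$. Since $T+1\ge\tau$,

$$
\bar R_{\mathsf{cen},L}(M)\ \le\ \mathbb E\,\frac{L(K-T)}{T+1}\ \le\ \frac{L(K-\tau)}{\tau}\ =\ \frac{L(N-M)}{M}. \tag{6}
$$

Thus $\bar R_{\mathsf{cen},L}\le U$. $\blacksquare$

## Appendix C: Proof of Theorem 3

Repeat Appendix A with $m=s+\mu^+$. The two ends of (4) improve.

First, the signals sent by the users in $S$ are functions of $Z_S$. For a balanced scheme, this gives $H(Y,Z_S)\le sM+\frac{K-s}{K}\ell R$.

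Second, $H(F_{[1:N]}\mid Y,Z_{[1:m]})\le\delta$. If $n=N$, this is (2). Otherwise $m=K$, and $Z_{[1:K]}$ determines the transmission for every demand vector, so (2) again applies. Step (c) therefore holds with $N$ in place of $n$. Letting $\epsilon\to0$, we obtain

$$
\frac{K-s}{K}\,\ell R+sM\ \ge\ a+\frac sm(N-a)\ =\ N-\frac{\mu}{s+\mu}(N-L\ell s)^+ .
$$

As before, the last term vanishes when $\mu<0$. $\blacksquare$

## Appendix D: Proof of Theorem 4

A server can compute every cache, so it can reproduce any D2D transmission at no greater rate. By Theorem 2, $R^*_{\mathsf{d2d},L}\ge R^*_{\mathsf{cen},L}\ge U/4$.

For $M\ge N/K$ we have $L(N-M)/M\le KL$, so $R_{\mathsf{d2d},L}=U$. This proves the first claim, and shows that $\bar R_{\mathsf{d2d},L}\le\min\{N,KL\}$.

Take $T$ as in (6). Now $T\ge1$, so $1/T\le2/(T+1)$, and (6) gives

$$
\bar R_{\mathsf{d2d},L}(M)\ \le\ \mathbb E\,\frac{L(K-T)}{T}\ \le\ \frac{2L(N-M)}{M}.
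$$

Thus $\bar R_{\mathsf{d2d},L}\le2U$, which proves the second claim. $\blacksquare$

## References

[1] A. Sengupta and R. Tandon, "Improved approximation of storage-rate tradeoff for caching with multiple demands," arXiv:1606.04202, June 2016.

[2] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014. arXiv:1209.5807.

[3] M. Ji, A. M. Tulino, J. Llorca and G. Caire, "Caching and coded multicasting: Multiple groupcast index coding," in *Proc. IEEE GlobalSIP*, 2014.

[4] A. Sengupta, R. Tandon and T. C. Clancy, "Improved approximation of storage-rate tradeoff for caching via new outer bounds," in *Proc. IEEE ISIT*, 2015.

[5] H. Ghasemi and A. Ramamoorthy, "Improved lower bounds for coded caching," arXiv:1501.06003.

[6] C.-Y. Wang, S. H. Lim and M. Gastpar, "A new converse bound for coded caching," arXiv:1601.05690.

[7] C.-Y. Wang, S. Saeedi Bidokhti and M. Wigger, "Improved converses and gap results for coded caching," arXiv:1702.04834.

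[8] Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," arXiv:1702.04563.

[9] M. Ji, G. Caire and A. F. Molisch, "Fundamental limits of caching in wireless D2D networks," arXiv:1405.5336.

[10] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[11] Ç. Yapar, K. Wan, R. F. Schaefer and G. Caire, "On the optimality of D2D coded caching with uncoded cache placement and one-shot delivery," arXiv:1901.05921.

[12] Q. Lu, N. Liu, W. Kang and C. Li, "Improved characterization of the memory-rate tradeoff for demand-private coded caching with multiple demands," arXiv:2604.11492.
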